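# Distance-preserving Subgraphs of Grids: an O(log log n) Approximation for Generalized Manhattan Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well one can compute a smallest subgraph that preserves prescribed distances. In grids, with total length as the measure, this is the generalized minimum Manhattan network problem. Our results are as follows.

1. For $n$ pairs in a two-dimensional grid, a deterministic polynomial-time algorithm achieves approximation ratio $O(\log\log n)$. The best earlier ratio known to us is $O(\log n)$.
2. In every fixed dimension $d\ge 3$, the ratio $O(\log^{d-1}n)$ is achievable, improving on $O(\log^{d+1}n)$.
3. Both bounds also hold for the integrality gap of the natural flow relaxation.
4. In general graphs, minimizing the number of branching vertices is W[1]-hard when parameterized by the number of terminals. This answers a question of Gajjar and Radhakrishnan.

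The algorithms round the flow of each pair without looking at the other pairs. In the plane, the rounding descends a quadtree and stops by a threshold test. The threshold at level $j$ depends on the largest power of two dividing $j$.

## 1 Introduction

A graph is given together with some pairs of its vertices. We want a small subgraph in which each of these pairs is as close as it was before. Our main result concerns grids.

**Definition 1.** A *$d$-dimensional grid* is a graph with vertex set $A_1\times\dots\times A_d$, where each $A_i\subset\mathbb Q$ is finite. Two vertices are adjacent if they differ in exactly one coordinate $i$, where they take consecutive values of $A_i$. The length of an edge is the distance between its ends.

Given $n$ pairs of vertices, a subgraph is *distance-preserving* if it contains a shortest path of the grid for every pair. Let $\mathrm{OPT}$ be the least total length of such a subgraph.

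**Theorem 2 (Main result).** *For each fixed $d$, a deterministic polynomial-time algorithm finds a distance-preserving subgraph of length*

*(a) $O(\log\log n)\cdot\mathrm{OPT}$ if $d=2$;*

*(b) $O(\log^{d-1}n)\cdot\mathrm{OPT}$ if $d\ge3$.*

*Remark (i).* The proof compares the output with the flow relaxation of Definition 5. The same factors therefore bound the integrality gap of that relaxation.

*Remark (ii).* Every network of axis-parallel segments lies in some grid, and by Lemma 13 the coordinates of the given points suffice. So Theorem 2 applies to the geometric problem of joining $n$ pairs of points by shortest rectilinear paths, using the least total length. This is the *generalized minimum Manhattan network* (GMMN) problem.

### 1.1 Motivation and Related Work

Gajjar and Radhakrishnan [GR17] measure a distance-preserving subgraph by its number of *branching vertices*, those of degree at least three. Write $\mathsf B(G,R)$ for the minimum of this number over subgraphs that preserve all distances within a terminal set $R$. They showed that its worst-case value in interval graphs is $\Theta(k\log k)$, where $k=|R|$. Their lower bound passes through a Manhattan grid.

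They then asked how hard it is to find the best subgraph of a given instance, and in particular whether this is fixed-parameter tractable in $k$. The single-source problem in interval graphs was solved in [GR18]. We settle the parameterized question.

**Theorem 3.** *Given an undirected, unweighted graph $G$ and a set $R$ of $k$ terminals, deciding whether $\mathsf B(G,R)\le k$ is W[1]-hard with parameter $k$. Moreover, an algorithm taking time $f(k)|G|^{o(k^2)}$ would detect $K$-cliques in $N$-vertex graphs in time $g(K)N^{o(K)}$.*

When edges are counted instead, Simonov, Soheil and Verma [SSV26] proved W[1]-hardness on subgraphs of grids, and observed that the pairwise problem is NP-hard on full grids. For arbitrary graphs, the approximation ratios known to us are polynomial [CDKL20]. Grids are thus a natural place to look for good approximations.

Two special cases in the plane are well understood.

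- When all pairs from a point set are required, we have the minimum Manhattan network problem [GLN01]. It is NP-hard [CGS11] and has a 2-approximation [CNV08].
- When all pairs share an endpoint, we have the rectilinear Steiner arborescence problem. It has a 2-approximation [RSHS92] and an approximation scheme [LR00].

Chepoi, Nouioua and Vaxès [CNV08] raised the problem for arbitrary pairs. Das et al. [DFK+18] obtained ratio $O(\log n)$ in the plane and $O(\log^{d+1}n)$ in dimension $d$. Funke and Seybold [FS14] bounded the planar ratio by a measure of scale diversity, which is logarithmic in the worst case. We know of no earlier sublogarithmic ratio for arbitrary pairs.

### 1.2 The Trench Problem

Suppose that $n$ pairs of offices in a city with a rectangular street plan need cable links of minimum latency. Digging is the only cost, and a trench holds any number of cables. Each link has many equally short routes, and the task is to choose routes that overlap as much as possible. Theorem 2(a) does this while digging $O(\log\log n)$ times the necessary length.

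### 1.3 Our Techniques

The algorithms of [DFK+18] divide the space recursively and pay for each level of the recursion separately. We solve one linear program, the flow relaxation used in [CNV08], and round it. Each pair receives a random shortest path. We replace it by a single path, using a rule under which similar distributions give the same edges.

*All dimensions.* In each coordinate, take the range in which the random path is likely to lie, and choose the integer in it that is divisible by the highest power of two. As the range moves forward, so does the choice, and this gives a shortest path. A preference for coarse dyadic lines is familiar from [Aro98, EGSV21]. The rule loses a logarithm for each coordinate transverse to an edge.

*The plane.* The logarithm arises because slightly different flows may be rounded at many different scales. To prevent this, we describe a flow by a potential on faces, as in [Has81], and label the faces by descending a quadtree. Levels divisible by high powers of two get more lenient stopping thresholds. A stop at any other level then certifies that some flow lies between that level and an earlier, more lenient one. These certificates overlap very little. Stopping rules in a search for an approximate median also appear in replicable learning [ILPS22]; here the answers must in addition fit together into a monotone path.

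## 2 Distance-preserving Subgraphs of General Graphs

The reduction uses crossing families of paths, as do the hardness proofs in [BNRZ21, SSV26]. Here every *pair* of terminals from two designated groups makes its own choice, which gives the quadratic exponent.

*Proof of Theorem 3.* Let $\Gamma$ be a graph in which we seek a $K$-clique. By adding universal vertices, assume that $K=m^2$ with $m\ge2$.

Create a *row* and a *column* for each $(c,a)\in[m]^2\times V(\Gamma)$, and call $c$ its label. Row $(c,a)$ and column $(c',a')$ are *compatible* if $(c,a)=(c',a')$, or if $c\ne c'$ and $aa'\in E(\Gamma)$. Then $\Gamma$ has a $K$-clique exactly when one can choose a row and a column of each label so that every chosen row is compatible with every chosen column.

Number the rows, and separately the columns, from $1$ to $M$. Draw row $r$ as a path of unit edges from $(-2M,r)$ to $(3M,r)$. Draw column $r$ from $(r,-2M)$ to $(r,3M)$. A row and a column share the vertex at their crossing point if they are incompatible. Otherwise they have separate vertices there.

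The $k=4m$ terminals are $a_i,a_i',b_i,b_i'$ for $i\in[m]$. Identify the left and right ends of every row labelled $(i,j)$ with $a_i$ and $a_j'$ respectively. Attach the columns to $b_i$ and $b_j'$ in the same way. Join every pair of terminals that is not of the form $a_ia_j'$ or $b_ib_j'$ by a private path of length $3M$.

A path between terminals with no internal terminal is either private or has length at least $4M$. A path between terminals with an internal terminal therefore has length at least $6M$. It follows that each private path is the unique shortest path between its ends.

A path from $a_i$ to $a_j'$ with no internal terminal needs $5M$ horizontal edges. So the shortest $a_i$–$a_j'$ paths are exactly the rows labelled $(i,j)$. The same holds for columns.

A distance-preserving subgraph thus contains all private paths, and a row and a column of each label. Each terminal meets $3m-1\ge3$ private paths, so it is branching. Further branching vertices can be avoided exactly when the rows and columns can be chosen compatible. Hence $\mathsf B(G,R)\le k$ if and only if $\Gamma$ has a $K$-clique. Both assertions follow, since Clique is W[1]-hard [DF95] and $k=4\sqrt K$. ∎

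## 3 Grids

### 3.1 Shortest Paths in Grids

**Fact 4.** *A path in a grid is shortest if and only if it is monotone in every coordinate.*

**Definition 5.** A *fractional solution* gives each edge a weight $z_e\ge0$, and each pair a probability distribution on its shortest paths. For every pair, the probability of using $e$ must be at most $z_e$. The cost is $\sum_e z_e\,\mathrm{length}(e)$, and $\mathrm{LP}$ denotes the least cost.

Clearly $\mathrm{LP}\le\mathrm{OPT}$. By Fact 4, each distribution can be described by a unit flow in an acyclic graph. An optimal fractional solution is therefore found in polynomial time by linear programming and path decomposition.

Call an instance *normal* if every $A_i$ equals $\{1,\dots,2^L-1\}$ and every pair $(p,q)$ satisfies $p\le q$ coordinatewise. The cost is then $\|z\|=\sum_e z_e$. We work with normal instances until Section 5.

For a positive integer $m$, let $\nu(m)$ be the exponent of the largest power of two dividing $m$. Between two integers with the same $\nu$ lies one with larger $\nu$. So an interval $J$ of positive integers has a unique element maximizing $\nu$, which we call $\operatorname{top}J$.

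**Fact 6.** *(a) If $l\le l'$ and $u\le u'$, then $\operatorname{top}[l,u]\le\operatorname{top}[l',u']$.*

*(b) If $m=\operatorname{top}J$, then $J\subset(m-2^{\nu(m)},\,m+2^{\nu(m)})$.*

If (a) failed, both tops would lie in both intervals and would be equal. For (b), both ends of the displayed interval are divisible by $2^{\nu(m)+1}$, so neither belongs to $J$.

### 3.2 Rounding in Every Dimension

**Theorem 7.** *From a fractional solution $z$ of a normal instance, one can compute in polynomial time a distance-preserving subgraph with at most $8d(3L)^{d-1}\|z\|$ edges.*

*Proof.* Fix a pair $(p,q)$, and let $X(0),\dots,X(T)$ be the vertices of its random path. Define
$$l_i(t)=\max\Big\{l\in\mathbb Z:\Pr[X_i(t)<l]\le\tfrac1{4d}\Big\},\qquad u_i(t)=\min\Big\{u\in\mathbb Z:\Pr[X_i(t)>u]\le\tfrac1{4d}\Big\}.$$
Then $l_i\le u_i$, and each of these functions grows by $0$ or $1$ per step, because $X_i$ does.

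Put $\Delta(t)=\max_i(u_i(t)-l_i(t))$. This changes by at most one per step and vanishes at $0$ and $T$. Hence $t^\pm=t\pm\Delta(t)$ lie in $[0,T]$ and grow by $0$, $1$ or $2$ per step. Let
$$J_i(t)=[\,l_i(t^-),\,u_i(t^+)\,],\qquad m_i(t)=\operatorname{top}J_i(t).$$
By Fact 6(a), the points $m(t)$ move monotonically from $p$ to $q$. Join $m(t)$ to $m(t+1)$ by changing one coordinate at a time. The result is a shortest $p$–$q$ path. The output is the union of these paths over all pairs.

To bound its size, write $z(S)$ for the weight of the edges contained in a region $S$. Consider step $t$ of one pair, and put
$$w=(t+1)^+-t^-=1+\Delta(t)+\Delta(t+1),\qquad I_i=[\,l_i(t^-),\,u_i((t+1)^+)\,].$$
The length $|I_i|$ is at most $\Delta(t)+w\le2w$. By a union bound, with probability at least $1/2$ all $w$ edges between times $t^-$ and $(t+1)^+$ lie in the box $\prod_j I_j$. Therefore
$$z\Big(\prod_j I_j\Big)\ge \frac w2\ge\frac{|I_i|}4\qquad\text{for every }i.\tag{1}$$

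Let $N(m)=[m-2^{\nu(m)+1},\,m+2^{\nu(m)+1}]$. The interval $I_j$ extends each of $J_j(t)$ and $J_j(t+1)$ by at most two. By Fact 6(b), it is contained in both $N(m_j(t))$ and $N(m_j(t+1))$.

Now fix a grid line in direction $i$, with other coordinates $m_j$ for $j\neq i$. Its *tube* is
$$S=\{x:x_j\in N(m_j)\text{ for all }j\ne i\}.$$
By (1), every segment placed on this line, by any pair, lies in an interval $I$ with $z(S\cap\{x_i\in I\})\ge|I|/4$. Choose a minimal subfamily of these intervals with the same union. It covers each point at most twice. So the line receives at most $8z(S)$ edges.

A number lies in at most three intervals $N(m)$ for each of the $L$ values of $\nu(m)$. Each edge therefore lies in at most $d(3L)^{d-1}$ tubes. Summing over all lines completes the proof. ∎

## 4 Proof of the Planar Bound

In this section we prove Theorem 2(a) for normal instances. Put $\kappa=\lfloor\log_2L\rfloor+1$.

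**Theorem 8.** *From a fractional solution $z$ of a normal instance with $d=2$, one can compute in polynomial time a distance-preserving subgraph with at most $880\,\kappa\|z\|$ edges.*

### 4.1 Labelling the Faces

The *face* $(a,b)$, for $a,b\in\mathbb Z$, is the square $[a,a+1]\times[b,b+1]$. Write $(a,b)\preceq(a',b')$ if $a\le a'$ and $b\ge b'$. Thus faces increase towards the south-east. For $f=(a,b)$ and $s\in\mathbb Z$, let $f[s]=(a+s,b-s)$.

Fix a pair $(p,q)$. Extend its random path by a horizontal ray to the left of $p$ and another to the right of $q$. Let $\phi(f)$ be the probability that the extended path passes above $f$. The function $\phi$ is nondecreasing with respect to $\preceq$.

For $1\le j\le L$, partition the plane into squares of side $2^j$ whose corners have coordinates divisible by $2^j$. If the square containing $f$ has lower-left corner $(x,y)$, define the faces
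$$\mathrm{nw}_j(f)=(x-2^j,\;y+2^{j+1}-1),\qquad \mathrm{se}_j(f)=(x+2^{j+1}-1,\;y-2^j).$$
These are two corner faces of the concentric square of three times the side. Both maps preserve $\preceq$, and comparing coordinates gives
$$f[-2^{j+1}]\preceq\mathrm{nw}_j(f)\preceq f[-2^j],\qquad f[2^j]\preceq\mathrm{se}_j(f)\preceq f[2^{j+1}].\tag{2}$$

The threshold at level $j$ is
$$\theta_j=\frac14\Big(1-\frac{\nu(j)}\kappa\Big)\in\Big(0,\frac14\Big].$$
For $1\le j\le L$, define
$$\sigma_j(f)=\begin{cases}+1&\text{if }\phi(\mathrm{nw}_j(f))\ge\theta_j,\\-1&\text{if }\phi(\mathrm{nw}_j(f))<\theta_j\text{ and }\phi(\mathrm{se}_j(f))\le1-\theta_j,\\0&\text{otherwise.}\end{cases}$$
Let $\sigma_0(f)=+1$ if $\phi(f)\ge1/2$, and $\sigma_0(f)=-1$ otherwise.

The *label* of $f$ is the first nonzero term of $\sigma_L(f),\sigma_{L-1}(f),\dots,\sigma_0(f)$. The index of that term is the *level* of $f$.

**Lemma 9.** *The boundary between the positive and negative faces is a monotone path through $p$ and $q$.*

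*Proof.* Each $\sigma_j$ is nondecreasing with respect to $\preceq$. Suppose that $f\preceq f'$ and that $f$ is positive, with level $j$. Then $\sigma_{j'}(f')\ge0$ for all $j'>j$, and $\sigma_j(f')=+1$. So $f'$ is positive too.

If $\phi(f)=0$, then no $\sigma_j(f)$ is positive, by (2) and $\theta_j>0$. Likewise, if $\phi(f)=1$, then no $\sigma_j(f)$ is negative.

Hence, in each column, the positive faces are those below some finite height, and this height is nondecreasing from left to right. To the left of $p$ and to the right of $q$, the function $\phi$ takes only the values $0$ and $1$. There the boundary follows the two rays. ∎

The algorithm selects the part of this boundary between $p$ and $q$, and outputs the union over all pairs. By Fact 4, the output is distance-preserving. It remains to count its edges.

### 4.2 What a Selected Edge Certifies

An edge from $(x,y)$ to $(x+1,y)$ or $(x,y+1)$ belongs to *layer* $x+y$. Its *position* is the first coordinate of its midpoint. An edge is determined by its layer and position.

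Let $\mu_t$ be the measure on $\mathbb R$ that puts mass $z_e$ at the position of each edge $e$ in layer $t$. The total masses of these measures sum to $\|z\|$.

**Definition 10.** Let $\mu$ be a finitely supported measure on $\mathbb R$, and let $0\le j<L$. An integer $u$ is *marked for $\mu$ at level $j$* if

- (i) $2^j$ divides $u$;
- (ii) $\mu[u,\,u+2^{j+2}]>1/4$;
- (iii) either $j=0$, or for all $j'$ with $j<j'\le L$,
$$\mu(u-2^{j'+1},\,u-2^j]\ \ge\ \frac{\nu(j')-\nu(j)}{4\kappa}.$$

This definition does not refer to any pair. That is what lets us count the edges selected by all pairs at once.

**Lemma 11 (Key lemma).** *Suppose that some pair selects the edge $e$ with layer $t$ and position $u$. Then, for one of the four maps $g(s)=\pm s$ and $g(s)=\pm(s-t-\frac12)$, the number $g(u)$ is marked for the image of $\mu_t$ under $g$.*

*Proof.* Let $f^-$ be the face above or to the left of $e$, and let $f^+$ be the face on its other side. Their labels are $-1$ and $+1$. Let their levels be $j^-$ and $j^+$.

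For either face $f$, we have $\phi(f[-2^L])=0$ and $\phi(f[2^L])=1$, because these shifted faces lie above $q$ and below $p$ respectively. By (2), $\sigma_L(f)=0$. So $j^-,j^+<L$.

Put $j^*=\max(j^-,j^+)$. If $j^*\ge1$, the two faces lie in different squares of side $2^{j^*}$. Otherwise their signs would agree at all levels from $L$ down to $j^*$, and their labels would be equal. Therefore the constant coordinate of $e$ is divisible by both $2^{j^-}$ and $2^{j^+}$.

This coordinate is $u$ if $e$ is vertical, and $t+\frac12-u$ if $e$ is horizontal. Choosing $g$ accordingly gives condition (i) at both levels, for either sign of $g$.

Since $e$ lies on a monotone $p$–$q$ path, the pair's random path has exactly one edge in layer $t$, and that edge is not on a ray. Let $Y$ be its position. Then $\Pr[Y\in J]\le\mu_t(J)$ for every interval $J$. Also, for every integer $s$,
$$\phi(f^+[s])=\Pr[Y\le u+s],\qquad\phi(f^-[s])=\Pr[Y<u+s].\tag{3}$$
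Indeed, these two faces lie on the two sides of the edge of layer $t$ at position $u+s$.

*Case 1: $\Pr[Y<u]\le1/2$.* Put $j=j^+$. For $j<j'\le L$ we have $\sigma_{j'}(f^+)=0$. By (2) and (3),
$$\Pr[Y\le u-2^{j'+1}]<\theta_{j'},\qquad\Pr[Y\le u+2^{j'+1}]>\tfrac34.$$
The second inequality, with $j'=j+1$, gives $\mu_t[u,u+2^{j+2}]>1/4$.

If $j\ge1$, then $\sigma_j(f^+)=+1$ gives $\Pr[Y\le u-2^j]\ge\theta_j$. Subtracting the first inequality, we obtain
$$\mu_t(u-2^{j'+1},\,u-2^j]\ge\theta_j-\theta_{j'}=\frac{\nu(j')-\nu(j)}{4\kappa}.$$
Thus (ii) and (iii) hold when $g$ has the positive sign.

*Case 2: $\Pr[Y<u]>1/2$.* Put $j=j^-$. For $j<j'\le L$, the equality $\sigma_{j'}(f^-)=0$ gives
$$\Pr[Y\ge u+2^{j'+1}]<\theta_{j'},\qquad\Pr[Y<u-2^{j'+1}]<\tfrac14.$$
Hence $\mu_t[u-2^{j+2},u]>1/4$.

If $j\ge1$, then $\sigma_j(f^-)=-1$ gives $\Pr[Y\ge u+2^j]\ge\theta_j$. So $\mu_t[u+2^j,\,u+2^{j'+1})\ge\theta_j-\theta_{j'}$. Thus (ii) and (iii) hold when $g$ has the negative sign. ∎

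### 4.3 Counting the Marked Points

**Lemma 12.** *If $\mu$ has total mass $M$, then at most $220\,\kappa M$ integers are marked for $\mu$.*

*Proof.* Scan the line from left to right. Place a *breakpoint* whenever the mass seen strictly after the previous breakpoint reaches $1/4$. There are at most $4M$ breakpoints, and an interval containing none has mass less than $1/4$.

For each marked integer $u$, fix one level $j$ at which it is marked. Assign $u$ to the first breakpoint $b\ge u$. By (ii), this breakpoint exists and
$$0\le b-u\le2^{j+2}.\tag{4}$$
We show that each breakpoint receives at most $55\kappa$ integers.

Fix $b$, and let $b'$ be the preceding breakpoint, or $-\infty$ if there is none. By (i) and (4), $b$ receives at most five integers of each level. Let $j_1>\dots>j_r$ be the positive levels that occur, and choose an integer $u_i$ of level $j_i$ assigned to $b$. These integers are distinct. The breakpoint receives at most $5(r+1)$ integers, so it suffices to prove $r\le7\kappa+3$. We may assume $r\ge5$.

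For $5\le i\le r$, put
$$W_i=(u_i-2^{j_{i-1}+1},\;u_i-2^{j_i}].$$
By (4), every $w\in W_i$ satisfies
$$2^{j_i}\le b-w<2^{j_i+2}+2^{j_{i-1}+1}\le2^{j_{i-1}+2}.\tag{5}$$

The integers $u_1,u_2$ are distinct multiples of $2^{j_2}$ in $(b',b]$, so $b-b'>2^{j_2}$. Since $j_{i-1}+2\le j_4+2\le j_2$, inequality (5) shows that $W_i\subseteq(b',b)$.

Also by (5), if $w\in W_i$ and $s=\log_2(b-w)$, then one of $s,s-1,s-2$ lies in $[j_i,j_{i-1})$. These last intervals are disjoint, so each point belongs to at most three sets $W_i$. Consequently
$$\sum_{i=5}^r\mu(W_i)\le3\mu(b',b)\le\frac34.\tag{6}$$

We next claim that
$$8\kappa\,\mu(W_i)\ge1+\nu(j_{i-1})-\nu(j_i).\tag{7}$$
Condition (iii) gives $4\kappa\,\mu(W_i)\ge\nu(j')-\nu(j_i)$ for every $j'\in(j_i,j_{i-1}]$. There are three cases.

- If $\nu(j_{i-1})>\nu(j_i)$, take $j'=j_{i-1}$.
- If $\nu(j_{i-1})=\nu(j_i)$, take an intermediate integer $j'$ with larger $\nu$.
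- If $\nu(j_{i-1})<\nu(j_i)$, the right side of (7) is at most zero.

This proves (7). Summing it over $i$ and using (6), we get
$$r-4+\nu(j_4)-\nu(j_r)\le6\kappa.$$
As $0\le\nu(j)\le\kappa-1$ for $1\le j\le L$, it follows that $r\le7\kappa+3$. ∎

*Proof of Theorem 8.* By Lemmas 11 and 12, all pairs together select at most $4\cdot220\,\kappa\,\mu_t(\mathbb R)$ edges in layer $t$. Sum over $t$. For each pair, only faces in its bounding rectangle need to be labelled, and each label takes $O(L)$ evaluations of $\phi$. ∎

## 5 Generalizing to All Grids

The *Hanan grid* of an instance uses only the coordinates that occur in the given pairs. The following reduction to it is standard.

**Lemma 13.** *A distance-preserving subgraph, or a fractional solution, of any grid containing the pairs can be converted in polynomial time into one of the Hanan grid, without increasing its cost.*

*Proof.* A *slab* consists of all edges in direction $i$ between two consecutive values of $A_i$. Regard a subgraph as a $0/1$ weighting. Within each gap between consecutive Hanan coordinates, keep one slab of least total weight and stretch it to fill the gap. Contract all other slabs, adding the weights of edges that merge.

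The resulting grid is the Hanan grid. The given points stay fixed, and monotone paths remain monotone. The cost of a gap becomes its width times the least slab weight, which is at most its previous cost. ∎

Conversely, a solution on the Hanan grid gives one on the original grid by subdivision. So both grids have the same values of $\mathrm{OPT}$ and $\mathrm{LP}$.

*Proof of Theorem 2.* Work on the Hanan grid, which has $m\le d(2n)^d$ edges. Let $D$ be the largest distance of a pair. We may assume $D>0$, and we have $D\le\mathrm{LP}$. Compute an optimal fractional solution $z$. Its weights are at most one, and they vanish on edges longer than $D$.

Replace each gap of width $g$ by one of integer width
$$\Big\lceil \frac{m\min(g,D)}{D}\Big\rceil\in[1,m].$$
This does not change which paths are monotone. The new cost of $z$ is at most $(m/D)\,\mathrm{LP}+m\le2(m/D)\,\mathrm{LP}$.

After a translation, the new grid embeds in the unit grid on $\{1,\dots,2^L-1\}^d$, where $2^L=O(nm)$ and hence $L=O(\log n)$. Transfer $z$ to this grid by subdividing edges.

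Divide the pairs into $2^{d-1}$ classes according to their orientation. After reflecting coordinates, each class is a normal instance. Apply Theorem 8 to each class if $d=2$, and Theorem 7 otherwise. Write $\rho$ for the factor in that theorem. Thus $\rho=O(\log\log n)$ or $\rho=O(\log^{d-1}n)$ respectively.

Take the union of the results, move it to the rescaled Hanan grid by Lemma 13, and retain one shortest path for each pair. These paths cross only gaps of original width at most $D$. On such gaps, the original length is at most $D/m$ times the new length. The output therefore has original length at most $2^d\rho\,\mathrm{LP}\le2^d\rho\,\mathrm{OPT}$. Every step is deterministic and takes polynomial time for fixed $d$. ∎

## 6 Conclusion

We reduced the approximation ratio for distance-preserving subgraphs of planar grids from $O(\log n)$ to $O(\log\log n)$, and saved two logarithmic factors in every higher fixed dimension. We also showed that minimizing branching vertices in general graphs is W[1]-hard in the number of terminals.

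We did not obtain a constant ratio in the plane. The only nonconstant loss is the factor $\kappa$ in Lemma 12. Can a rounding that looks at all the flows together remove it?

Theorem 2 measures total length. The question in [GR17] of whether branching vertices can be minimized in polynomial time in interval graphs is not settled here.
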